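\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\title{Mean curvature positivity by averaging the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Let $E$ be a holomorphic vector bundle of rank $r$ over a compact K\"ahler manifold $(X,\alpha)$ of dimension $n$. Wu proved a subharmonic analogue of the Griffiths conjecture: $E$ has a Hermitian metric of positive mean curvature as soon as $O_{P(E^*)}(1)$ has a metric whose curvature $\Theta$ is fiberwise positive and satisfies $\Theta^r\wedge p^*\alpha^{n-1}>0$. We give a short proof that uses no stability theory. The given metric is a barrier for Donaldson's heat flow on $E^*$, and a time integral of the flow is dual to the required metric. The form $\alpha$ need not be closed.

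We also derive Wu's theorem on the mean curvature of direct images directly from H\"ormander's estimate.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give short proofs of the two main results of Wu \cite{Wu}, the subharmonic analogue of the Griffiths conjecture and the positivity of the mean curvature of direct images. The two proofs are independent of each other.

Metrics are smooth, and the curvature of a line bundle metric $h=e^{-\phi}$ is the real form $\Theta=i\partial\bar\partial\phi$. Given a positive Hermitian form $\alpha$ on the base, we write $\Lambda_\alpha$ for the trace and $\Delta=\Lambda_\alpha i\partial\bar\partial$. The mean curvature of a Hermitian metric $H$ with Chern connection $D$ is the self-adjoint endomorphism $M_H=\Lambda_\alpha(iD^2)$.

\subsection{Projectivized bundles}

Let $E$ be a holomorphic vector bundle of rank $r$ over a compact complex manifold $X$ of dimension $n$. Denote by $p:P(E^*)\to X$ and $q:P(E)\to X$ the bundles of lines in $E^*$ and $E$. Our main concern is the following theorem, proved in \cite{Wu} for K\"ahler $\alpha$.

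\begin{theorem}\label{main}
For any positive Hermitian form $\alpha$ on $X$, the following are equivalent.
\begin{enumerate}[label=\Alph*.]
\item There is a Hermitian metric $H$ on $E$ with $M_H>0$.
\item There is a metric on $O_{P(E^*)}(1)$ with fiberwise positive curvature $\Theta$ such that $\Theta^r\wedge p^*\alpha^{n-1}>0$.
\item There is a metric on $O_{P(E)}(1)$ with fiberwise positive curvature $\Theta$ such that $\Theta^r\wedge q^*\alpha^{n-1}<0$.
\end{enumerate}
\end{theorem}

Under A, the induced metrics on $S^kE\otimes\det E$ also have positive mean curvature. For $n=1$, the implication from B to A is the Griffiths conjecture on curves, due to Umemura \cite{Um} and Campana--Flenner \cite{CF}. The Griffiths conjecture itself fails in higher dimension \cite{DX}.

The general proofs in \cite{Wu} go through the Harder--Narasimhan slopes of symmetric powers. These are estimated by the direct image theorem or by results of Finski \cite{Fi}, and compared with the slopes of $E$ by the Mehta--Ramanathan theorem. The metric then comes from the theorem of Li--Zhang--Zhang \cite{LZZ}, which rests on the Uhlenbeck--Yau regularity theorem for weakly holomorphic subbundles. Murakami's analytic proof on curves \cite{Mu} uses that regularity theorem too.

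Our proof needs none of these results. Apart from the maximum principle, it uses only the fact that Donaldson's flow \cite{Do} exists for all time. This holds on every bundle, with no positivity or stability assumption, and we include its short proof in the appendix.

\subsection{General fibrations}

Let $p:\cX\to Y$ be a holomorphic submersion with fibers $\cX_y$ of dimension $d$, and let $\alpha$ be a positive Hermitian form on $Y$, where $\dim Y=m$. If a real $(1,1)$-form $\Theta$ on $\cX$ is fiberwise positive, then $\Theta^d\wedge p^*\alpha^m$ is a volume form. The \emph{horizontal mean curvature} of $\Theta$ is the function $\kappa$ defined by
\begin{equation}\label{kappa}
\Theta^{d+1}\wedge p^*\alpha^{m-1}=\frac{d+1}{m}\,\kappa\;\Theta^d\wedge p^*\alpha^m .
\end{equation}
Thus B asks for $\kappa>0$ on $P(E^*)$, and C asks for $\kappa<0$ on $P(E)$.

Suppose now that $p$ is proper and that $\Theta$ is the curvature of a line bundle $(L,h)$. By the theorems of Kodaira and Grauert, $V=p_*(K_{\cX/Y}\otimes L)$ is a vector bundle with fibers $H^0(\cX_y,K_{\cX_y}\otimes L)$. It has the metric $H(u,u)=\int_{\cX_y}h(u,u)$, where $h(u,u)=i^{d^2}u\wedge\bar u\,e^{-\phi}$ locally.

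\begin{theorem}\label{direct}
If $\Theta$ is fiberwise positive, then for all $u\in V_y$
\begin{equation}\label{lower}
H(M_Hu,u)\geq\int_{\cX_y}\kappa\,h(u,u).
\end{equation}
In particular, $M_H$ is positive (semipositive) whenever $\Theta^{d+1}\wedge p^*\alpha^{m-1}$ is.
\end{theorem}

The last assertion is Wu's direct image theorem. Taking $L=O_{P(E^*)}(r+k)$ gives his statement on the $L^2$ metric of $S^kE\otimes\det E$. The inequality \eqref{lower} is not new, since it can be read off from Berndtsson's curvature formula \cite{Be09,Be11}. Our proof is a variant of the method of Deng--Ning--Wang--Zhou \cite{DNWZ}, and it avoids the choice of special representatives and the local computation in \cite{Wu}.

We close with the idea of the proof of Theorem \ref{main} and its sources. The form $-H(M_Hv,v)$ is an infimum of expressions that are linear in $H$ and make sense for Finsler metrics. This has two consequences: the flow can be compared with Finsler barriers, and the mean curvature of its time integral can be estimated by its endpoints. Testing norms on holomorphic sections in connection with the Yang--Mills equation goes back to Coifman--Semmes \cite{CS}. A related maximum principle is due to Lempert \cite{Le}, and a parabolic comparison principle for Hermitian metrics is in Xiong--Yang--Yau \cite{XYY}. Integration in time is the classical way of building Lyapunov functions \cite{Ma}. What we have not found in the literature is the combination of a Finsler barrier with Lemma \ref{average}. It makes any study of the curvature along the flow for large time, as in \cite{CLZZ,Li}, unnecessary here.

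Theorem \ref{main} is proved in Section \ref{sec2} and Theorem \ref{direct} in Section \ref{sec3}. The appendix treats the existence of the flow.

\section{Proof of Theorem \ref{main}}\label{sec2}

We first describe $\kappa$ at a point $\zeta\in\cX_y$, viewing $\Theta$ as a Hermitian form on $T^{1,0}_\zeta\cX$. An $\alpha$-orthonormal basis of $T^{1,0}_yY$ has unique lifts $\xi_1,\dots,\xi_m$ that are $\Theta$-orthogonal to the fiber. Splitting $\Theta$ into its vertical and horizontal parts in \eqref{kappa} gives the first equality in
\begin{equation}\label{min}
\kappa(\zeta)=\sum_j\Theta(\xi_j,\xi_j)=\min_\sigma\,(\Lambda_\alpha\sigma^*\Theta)(y).
\end{equation}
Here $\sigma$ runs over the local holomorphic sections of $p$ through $\zeta$. The second equality holds because adding a vertical vector $\eta$ to $\xi_j$ increases $\Theta(\xi_j,\xi_j)$ by $\Theta(\eta,\eta)\ge0$.

\subsection{Finsler metrics}

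Let $F\to X$ be a holomorphic vector bundle. A \emph{Finsler metric} is a function $G$ on $F$, smooth and positive off the zero section, with $G(\lambda v)=|\lambda|^2G(v)$ for $\lambda\in\mathbb C$. A Hermitian metric is the special case $H(v)=H(v,v)$. A metric $h$ on $O_{P(F)}(1)$ corresponds to the Finsler metric $G(v)=h^*(v,v)$, and its curvature $\Theta$ pulls back to $i\partial\bar\partial\log G$.

For $0\neq v\in F_x$, define
\[
\cL G(v)=\inf\{\Delta(G\circ s)(x):\ s\text{ is a local holomorphic section of }F,\ s(x)=v\}.
\]
Clearly $\cL(aG)=a\cL G$ for constants $a>0$.

\begin{lemma}\label{formula}
For a Hermitian metric, $\cL H(v)=-H(M_Hv,v)$. For a Finsler metric whose $\Theta$ is fiberwise positive, $\cL G=\kappa G$.
\end{lemma}

\begin{proof}
For holomorphic $s$ we have the Bochner formula $\Delta H(s)=|D's|^2-H(M_Hs,s)$, and $s$ can be chosen with $s(x)=v$ and $D's(x)=0$. This proves the first claim.

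For the second, let $\sigma=[s]$ be the induced section of $P(F)$. Then
\[
\Delta G(s)=G(s)\big(\Lambda_\alpha\sigma^*\Theta+|\partial\log G(s)|^2\big).
\]
Every $\sigma$ through $[v]$ arises from some $s$ through $v$. Multiplying $s$ by a holomorphic function equal to $1$ at $x$, we can make $\partial\log G(s)$ vanish at $x$ without changing $\sigma$. Now apply \eqref{min}.
\end{proof}

\begin{lemma}\label{compare}
Let $G_t$ and $G'_t$, $0\le t\le T$, be smooth families of Finsler metrics with $\partial_tG_t\le\cL G_t$ and $\partial_tG'_t\ge\cL G'_t$. If $G_0\le G_0'$, then $G_t\le G'_t$ for all $t$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, consider $f=\varepsilon t+\log(G'_t/G_t)$ on the compact space $[0,T]\times P(F)$. Suppose its minimum is attained at $(t,[v])$ with $t>0$ and $v\in F_x$. Then $\partial_tf\le0$ there.

Put $a=G'_t(v)/G_t(v)$, so that $G'_t\ge aG_t$ with equality at $v$. For every holomorphic $s$ through $v$, the function $G'_t(s)-aG_t(s)$ has a minimum at $x$, and hence a nonnegative Laplacian at $x$. Taking infima over $s$, we get
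\[
\partial_tG'_t(v)\ge\cL G'_t(v)\ge a\,\cL G_t(v)\ge a\,\partial_tG_t(v).
\]
This says that $\partial_tf\ge\varepsilon$, a contradiction. So the minimum is attained at $t=0$, and $f\ge0$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Averaging the flow}

Donaldson's flow of Hermitian metrics is $H_t^{-1}\partial_tH_t=-M_{H_t}$. Both sides are replaced by their negative transposes on passing to the dual bundle, so $H_t^*$ is a solution whenever $H_t$ is. By Lemma \ref{formula}, the equation can be written as
\begin{equation}\label{flow}
\partial_tH_t=\cL H_t .
\end{equation}

\begin{proposition}[\cite{Do} for K\"ahler $\alpha$; see the appendix]\label{exist}
Every Hermitian metric $H_0$ on $F$ is the initial value of a smooth solution $H_t$, $0\le t<\infty$, of \eqref{flow}.
\end{proposition}

The next lemma is the key step.

\begin{lemma}\label{average}
If a solution of \eqref{flow} satisfies $H_T>H_0$ for some $T>0$, then the Hermitian metric $H=\int_0^TH_t\,dt$ has negative mean curvature.
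\end{lemma}

\begin{proof}
For every holomorphic $s$ with $s(x)=v\ne0$,
\[
\Delta H(s)(x)=\int_0^T\Delta H_t(s)(x)\,dt\ge\int_0^T\cL H_t(v)\,dt=H_T(v)-H_0(v).
\]
Hence $-H(M_Hv,v)=\cL H(v)\ge H_T(v)-H_0(v)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume A. The metrics $H^*$ and $H$ induce metrics on $O_{P(E^*)}(1)$ and $O_{P(E)}(1)$ whose curvatures are Fubini--Study on the fibers. Since $M_{H^*}<0$ and $M_H>0$, Lemma \ref{formula} gives $\kappa>0$ for the first and $\kappa<0$ for the second. So B and C hold.

Assume B. By Lemma \ref{formula} and compactness, $E^*$ has a Finsler metric $G$ with $\cL G\ge cG$ for some $c>0$. Run the flow on $E^*$ from a Hermitian metric $H_0\ge G$. Lemma \ref{compare} gives
\[
H_t\ge e^{ct}G,
\]
so $H_T>H_0$ for large $T$. By Lemma \ref{average}, $E^*$ has a Hermitian metric of negative mean curvature. Its dual satisfies A.

Assume C. Now $E$ has a Finsler metric $G$ with $\cL G\le-cG$ for some $c>0$. Run the flow on $E$ from $H_0\le G$. Lemma \ref{compare} gives $H_t\le e^{-ct}G$, so $H_T<H_0$ for large $T$. The dual solution on $E^*$ then satisfies $H_T^*>H_0^*$, and Lemma \ref{average} yields A as before.
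\end{proof}

\section{Proof of Theorem \ref{direct}}\label{sec3}

We use H\"ormander's estimate in the following form \cite[Chapter VIII, \S\S5--6]{De}. Let $Z$ be a complex manifold of dimension $N$ with a smooth plurisubharmonic exhaustion, and let $L\to Z$ be a Hermitian line bundle with positive curvature $\Omega$. Measure forms with the K\"ahler metric $\Omega$. Then every $\bar\partial$-closed, square integrable, $L$-valued $(N,1)$-form $g$ equals $\bar\partial W$ for some $W$ with $\|W\|_{L^2}\le\|g\|_{L^2}$.

\begin{proof}[Proof of Theorem \ref{direct}]
Choose coordinates centered at $y$ and $\alpha$-orthonormal there. By \eqref{min}, each side of \eqref{lower} is the sum of the corresponding quantities for the families over the $m$ coordinate axes. So we may assume that $Y$ is a disc with coordinate $z$, that $y=0$, and that $\alpha=i\,dz\wedge d\bar z$. Normalize $H(u,u)=1$ and put
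\[
\beta=H(M_Hu,u),\qquad \gamma=\int_{\cX_0}\kappa\,h(u,u).
\]
We must show $\beta\ge\gamma$.

In a normal holomorphic frame of $V$ at $0$, we have $H=I-|z|^2M+O(|z|^3)$, where $M$ is the matrix of $H(M_H\cdot,\cdot)$ at $0$. Extend $u$ as a constant section in this frame. On a small disc $U\Subset Y$ about $0$, and for some constant $C$,
\[
H\ge H':=I-|z|^2M-C|z|^3I>0 .
\]

For large $A$, the curvature $\Omega=\Theta+A\,i\,dz\wedge d\bar z$ of $he^{-A|z|^2}$ is positive on $Z=p^{-1}(U)$, and $|d\bar z|^2_\Omega=1/(A+\kappa)$ by \eqref{min}. Since $p$ is proper, $Z$ has a plurisubharmonic exhaustion pulled back from $U$. Holomorphic sections $f$ of $V$ over $U$ correspond to holomorphic $L$-valued $(d+1,0)$-forms $dz\wedge f$ on $Z$.

Apply H\"ormander's estimate to $g=\bar\partial(\bar z\,dz\wedge u)$. The solution has the form $dz\wedge(\bar zu+f)$ with $f$ a holomorphic section of $V$. Writing $d\mu=\frac A{2\pi}e^{-A|z|^2}\,i\,dz\wedge d\bar z$, we obtain
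\[
\int_UH(\bar zu+f)\,d\mu\le\int_U\Big(\int_{\cX_z}\frac{h(u,u)}{A+\kappa}\Big)d\mu .
\]
Since $H'$ depends only on $|z|$, the sections $\bar zu$ and $f$ are $H'$-orthogonal after integration over each circle $|z|=\rho$. So the left side is at least $\int_U|z|^2H'(u)\,d\mu$. Expanding $1/(A+\kappa)$ on the right, we find
\[
\int_U\big(|z|^2-\beta|z|^4-C|z|^5\big)d\mu\le
\int_U\Big(\frac{1-\beta|z|^2+O(|z|^3)}{A}-\frac{\gamma+O(|z|)}{A^2}+O(A^{-3})\Big)d\mu .
\]
Up to exponentially small errors, $\int_U|z|^j\,d\mu=\Gamma(1+j/2)A^{-j/2}$. Therefore
\[
\frac1A-\frac{2\beta}{A^2}\le\frac1A-\frac{\beta+\gamma}{A^2}+O(A^{-5/2}),
\]
and letting $A\to\infty$ gives $\beta\ge\gamma$.
\end{proof}

Both sides of \eqref{lower} are continuous in $h$ for the $C^2$ topology. By approximation, the theorem therefore covers the $C^2$ weights that \cite{Wu} allows on trivial fibrations.

\section{Appendix}

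For completeness we prove Proposition \ref{exist} for an arbitrary Hermitian form $\alpha$. The result is known in this generality; see, for example, \cite{CLZZ,XYY}. The proof uses Lemma \ref{compare} and textbook facts about the Laplacian.

In a holomorphic frame, \eqref{flow} reads
\[
\partial_tH=\sum_{j,k}\alpha^{j\bar k}\big(\partial_j\partial_{\bar k}H-\partial_jH\,H^{-1}\partial_{\bar k}H\big).
\]
Use $H_0$ and $\alpha$ to define norms and a connection $\nabla$ on the bundle of Hermitian forms. The equation becomes a semilinear heat equation $\partial_tH=PH+Q(H,\nabla H)$. Here $P$ is a negative constant multiple of $\nabla^*\nabla$, and $Q$ is smooth for $H>0$ and of degree at most two in $\nabla H$. By the local theory of such equations \cite[Chapter 15, \S1]{Ta}, there is a smooth solution on a maximal interval $[0,T)$, and if $T<\infty$, then $\|H_t\|_{C^1}+\|H_t^{-1}\|_{C^0}$ is unbounded. We assume $T<\infty$ and bound this quantity.

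Choose $b$ with $-bH_0\le\cL H_0\le bH_0$. Lemma \ref{compare} gives $e^{-b\tau}H_0\le H_\tau\le e^{b\tau}H_0$ for $0\le\tau<T$. Applying it again, to the solutions $t\mapsto e^{\pm b\tau}H_t$ and $t\mapsto H_{t+\tau}$, gives
\[
e^{-b\tau}H_t\le H_{t+\tau}\le e^{b\tau}H_t\qquad(t+\tau<T).
\]
Hence $H_t$, $H_t^{-1}$ and $\partial_tH_t$ are uniformly bounded on $[0,T)$. The equation then shows that $|PH_t|\le C(1+|\nabla H_t|^2)$.

For $t_0\le t<T$, put $w=H_t-H_{t_0}$. Then
\[
\|w\|_{L^\infty}\le C(T-t_0),\qquad |Pw|\le C|\nabla w|^2+C',
\]
where constants $C$ are independent of $t$ and $t_0$, and constants $C'$ may depend on $t_0$ but not on $t$. Fix $\ell>2n$. The elliptic $L^\ell$ estimate and the Gagliardo--Nirenberg inequality give
\[
\|w\|_{W^{2,\ell}}\le C\|\nabla w\|^2_{L^{2\ell}}+C'\le C\|w\|_{L^\infty}\|w\|_{W^{2,\ell}}+C'.
\]
If $t_0$ is close enough to $T$, the first term on the right is absorbed by the left side. So $H_t$ is bounded in $W^{2,\ell}$, and hence in $C^1$. This contradiction shows that $T=\infty$.\qed

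\end{document}
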